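\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Km}{\mathrm{Km}}
\newcommand{\II}{\mathrm{II}_{1,25}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The 112 rational curves on the superspecial K3 surface\\
in characteristic 3: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Katsura and Kond\=o on $112$ smooth
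rational curves on the supersingular K3 surface of Artin invariant $1$ in
characteristic $3$. The $(16)_{10}$- and $(280_4,112_{10})$-configurations,
the identification with Leech roots, and the description by curves on a
superspecial abelian surface are all deduced from the lines of the Fermat
quartic. No tables or machine computations are used.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $3$. If a K3
surface over $k$ has Picard number $22$, then its Picard lattice has
discriminant $-3^{2\sigma}$, where $\sigma$ is the Artin invariant \cite{A}.
By Ogus \cite{O}, there is only one such surface $X$ with $\sigma=1$. Among
its models are the Fermat quartic and the Kummer surface of $A=E\times E$,
where $E$ is the supersingular elliptic curve (Shioda \cite{Sh}).

Katsura and Kond\=o \cite{KK} proved the following. There are $16$ curves of
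genus $4$ and $80$ elliptic curves on $A$ which, along with the $16$
exceptional curves, yield $112$ smooth rational curves on $X=\Km(A)$. These
contain a $(16)_{10}$-configuration, and they form a
$(280_4,112_{10})$-configuration with their intersection points. They are the
lines of a Fermat quartic model. Their classes are the Leech roots orthogonal
to a diagram $A_2\oplus A_2$ in $\II$, as announced by Dolgachev and Kond\=o
\cite{DK}. The lattice part of the proof uses lists of octads and the
subgroups and characters of $\mathrm{PSU}(4,\F_3)$. The Kummer part uses an
explicit embedding of a curve of genus $4$, ten decompositions of a quaternion
hermitian matrix, and a table of the $240$ points of order $4$. Kond\=o and
Shimada \cite{KS} later treated the lattice part with a computer.

The aim of this paper is to prove the whole statement (Theorem \ref{main})
without these calculations. In Klein coordinates, the lines of the Fermat
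quartic are the solutions of $\xi_1^2+\dots+\xi_6^2=0$ over $\F_3$, and the
partition $112=16+16+80$ is visible at once (\S\ref{fermat}). A single linear
identity among the lines shows that the hyperplane class extends to a Weyl
vector (\S\ref{leech}). The double quadric model of \cite{KK} follows by a
substitution (\S\ref{double}). Next, $24$ of the lines exhibit the quartic as
$\Km(A)$ (\S\ref{kummer}). Finally we pull the lines back to $A$. The
incidences of the resulting curves then follow from the fact that the lines
form no triangle (\S\ref{abelian}). We do not recover the auxiliary data in
\cite{KK}, such as the equations of the curves on $A$ or the other walls and
the symmetry group of the Conway chamber.

Several ingredients are known. The counts $112$ and $280$ are classical (Segre
\cite{Se}; see also \cite{Ka}), and so is the correspondence with a quadric
over $\F_3$ (\cite[3.2.3]{PT}, \cite{BV}). Sets of $16$ skew lines on this
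surface, and their link with Kummer's quartic, were studied by Ebert and
Hirschfeld \cite{EH}. In characteristic $0$ the $(16)_{10}$-configuration is
due to Traynard \cite{T}. Barth and Nieto \cite{BN} studied it in Klein
coordinates and passed from the lines to an abelian surface. Lemma
\ref{picard} follows the index count of \cite[Lemma 2.8]{KK}. Weyl vectors are
built by gluing in \cite{KS} and \cite{KKS}. The identity \eqref{frame}
expresses the spherical $2$-design property of a strongly regular graph
\cite{DGS}, and the use of such identities to bound lattice vectors is
Venkov's method \cite{V}. The $24$ lines in \S\ref{kummer} form the double
Kummer pencil of Shioda and Inose \cite{SI}. What we add is the exclusion of
roots in Theorem \ref{leechth} and the deduction of the results on $A$ from
the lines.

No result of \cite{KK} is assumed. We use textbook facts on K3 surfaces,
lattices and elliptic curves (\cite{H}, \cite{Si}). Ogus's theorem is needed
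only to speak of \emph{the} surface with $\sigma=1$.

\section{The Fermat quartic surface}\label{fermat}

For $x,y\in k^n$ we write $x\cdot y=\sum x_jy_j$ and $\bar x=(x_j^3)$. From
now on $X\subset\PP^3$ is the smooth quartic
\[
x\cdot\bar x=x_0^4+x_1^4+x_2^4+x_3^4=0 .
\]
Let $\cR$ be the set of lines on $X$, and put $\cP=X(\F_9)$.

The line through $x$ and $y$ has Pl\"ucker coordinates
$p_{ij}=x_iy_j-x_jy_i$. Its Klein coordinates are
\[
\begin{array}{lll}
\xi_1=p_{01}+p_{23},&\xi_3=p_{02}+p_{31},&\xi_5=p_{03}+p_{12},\\
\xi_2=\sqrt{-1}\,(p_{01}-p_{23}),&\xi_4=\sqrt{-1}\,(p_{02}-p_{31}),&
\xi_6=\sqrt{-1}\,(p_{03}-p_{12}).
\end{array}
\]
The lines of $\PP^3$ correspond to the points of the quadric $\xi\cdot\xi=0$
in $\PP^5$, and two lines $\xi,\xi'$ meet if and only if $\xi\cdot\xi'=0$.

\begin{lemma}\label{klein}
A line lies on $X$ if and only if its point $\xi\in\PP^5$ is $\F_3$-rational.
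\end{lemma}

\begin{proof}
On the line $\ell=\{\lambda x+\mu y\}$ the equation of $X$ reads
\[
\lambda^4\,x\cdot\bar x+\lambda^3\mu\,y\cdot\bar x
+\lambda\mu^3\,x\cdot\bar y+\mu^4\,y\cdot\bar y=0 .
\]
Hence $\ell\subset X$ if and only if $\ell=\bar\ell^{\perp}$. The operation
$\ell\mapsto\bar\ell$ cubes the $p_{ij}$. The operation $\perp$ interchanges
$p_{01},p_{02},p_{03}$ with $p_{23},p_{31},p_{12}$. Since
$(\sqrt{-1})^3=-\sqrt{-1}$, their composite is $\xi\mapsto\bar\xi$.
\end{proof}

A nonzero vector in $\F_3^6$ is isotropic exactly when it has three or six
nonzero entries. Taking vectors up to sign, we get
$\cR=\cA\sqcup\cB\sqcup\bar\cE$, where
\[
\cA:\ \xi_1\cdots\xi_6=1,\qquad \cB:\ \xi_1\cdots\xi_6=-1,\qquad
\bar\cE:\ \text{three nonzero entries}.
\]
These sets have $16$, $16$ and $4\binom63=80$ elements. Thus $X$ contains
exactly $112$ lines, and all of them are defined over $\F_9$.

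\begin{prop}\label{sixteen}
{\rm(1)} The sets $\cA$ and $\cB$ form a $(16)_{10}$-configuration: each
consists of $16$ disjoint lines, and a line of either set meets exactly $10$
lines of the other.

{\rm(2)} Exactly $6$ lines of $\cA$ meet two given distinct lines of $\cB$.

{\rm(3)} Exactly $4$ lines of $\cA$ meet a given line of $\bar\cE$.
\end{prop}

\begin{proof}
Two vectors in $\{\pm1\}^6$ which differ in $d$ places have product $6-2d$. So
two distinct lines of $\cA\cup\cB$ meet if and only if $d=3$. Changing three
signs interchanges $\cA$ and $\cB$, and complementary triples give the same
line. As $\binom63/2=10$, this proves (1).

In (2), choose representatives which differ in exactly two places. The triple
of signs to be changed must contain exactly one of these places. This gives
$2\binom42/2=6$ lines.

A sum of three signs vanishes in $\F_3$ if and only if the signs are equal.
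Hence $\xi\in\bar\cE$ meets $a\in\cA$ if and only if a representative of $a$
agrees with $\xi$ on the support of $\xi$. The other three entries of this
representative have a prescribed product, which leaves $4$ choices.
\end{proof}

\begin{prop}\label{points}
The tangent plane at a point $P\in\cP$ cuts $X$ in four distinct lines through
$P$. The sets $\cP$ and $\cR$ form a $(280_4,112_{10})$-configuration: there
are $280$ points, each on $4$ lines, and each line contains $10$ of them.
Distinct lines meet only in points of $\cP$. There is no triangle, that is,
three pairwise meeting lines of $X$ are concurrent.
\end{prop}

\begin{proof}
The tangent plane is the orthogonal space $P^\perp$ for the hermitian form
$x\cdot\bar y$ on $\F_9^4$. Lift an orthonormal basis of $P^\perp/P$ to
vectors $e,e'$. At the point $\lambda e+\mu e'+\nu P$ the equation of $X$ is
$\lambda^4+\mu^4=0$, which defines four distinct lines through $P$. Every line
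of $X$ through $P$ lies in the tangent plane, so it is one of these.

Since the lines are defined over $\F_9$, each has $10$ rational points, and
their intersection points are rational. Thus $|\cP|=112\cdot10/4=280$. A
triangle would lie in the tangent plane at any one of its vertices, but all
lines of $X$ in that plane pass through the vertex.
\end{proof}

\section{Leech roots}\label{leech}

For an even lattice $L$, let $L^*$ be its dual and let
$q_L:L^*/L\to\mathbf Q/2\Z$ be its discriminant form. We write $v^2=\ip vv$,
and we call $v\in L$ a root if $v^2=-2$. Let $U$ be the hyperbolic plane. Let
$R=A_2\oplus A_2$ be negative definite, with simple roots $r_1,r_2$ and
$r_3,r_4$. Every nonzero $t\in R^*$ satisfies $-t^2\ge2/3$.

The Leech lattice $\Lambda$ is the unique even unimodular negative definite
lattice of rank $24$ which has no roots \cite[Chapter 12]{CS}. Let $\II$ be
the even unimodular lattice of signature $(1,25)$. A primitive isotropic
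vector $\rho\in\II$ is a \emph{Weyl vector} if $\rho^\perp/\Z\rho\cong\Lambda$.
Its \emph{Leech roots} are the roots $r$ with $\ip\rho r=1$.

Let $S$ be the Picard lattice of $X$ and let $h$ be the hyperplane class. The
lattice $S$ is even and hyperbolic, of rank at most $22$. If $r\in S$ is a
root, then $r$ or $-r$ is effective by Riemann--Roch. So no root has degree
$\ip hr=0$, and the roots of degree $1$ are the lines. For a line $m$, the
tangent planes at its ten rational points give
\begin{equation}\label{planes}
h=m+\alpha_j+\beta_j+\gamma_j\qquad(1\le j\le10),
\end{equation}
where $\alpha_j,\beta_j,\gamma_j$ are the $30$ other lines which meet $m$.

\begin{lemma}\label{picard}
The lattice $S$ has rank $22$ and is generated by the lines. Moreover
$S^*/S\cong(\Z/3\Z)^2$ and $q_S\cong-q_R$. In particular, $X$ is supersingular
with Artin invariant $1$.
\end{lemma}

\begin{proof}
Fix $m$ and put $f=h-m$, so that $f^2=0$. Each of the $81$ lines $\ell$ skew
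to $m$ has $\ip f\ell=1$. It therefore meets exactly one of
$\alpha_j,\beta_j,\gamma_j$ for each $j$. Fix one such line $o$, and choose
the notation so that $o$ meets every $\gamma_j$. As there are no triangles,
$f$, $o$ and the $\alpha_j,\beta_j$ span a sublattice
$M\cong U\oplus A_2^{10}$. Hence $S$ has rank $22$, and
\[
[S:M]^2\,|S^*/S|=3^{10}.
\]

The $81$ lines are distinct modulo $M$. Indeed, suppose that
$\ell-\ell'\in M$. The product of $\alpha_j-\beta_j$ with any vector of $M$ is
divisible by $3$. Its product with $\ell$ is $1$, $-1$ or $0$ according as
$\ell$ meets $\alpha_j$, $\beta_j$ or $\gamma_j$. So $\ell$ and $\ell'$ meet
the same line of each triple. Then $\ell-\ell'$ is orthogonal to $f$ and to
all $\alpha_j,\beta_j$, and hence is a multiple of $f$. This gives
$(\ell-\ell')^2=0$, so $\ell=\ell'$.

There is no even unimodular lattice of signature $(1,21)$, because
$8\nmid20$. It follows that $[S:M]=81$, that the lines generate $S$, and that
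$|S^*/S|=9$. Being a subquotient of $M^*/M$, the group $S^*/S$ is killed by
$3$. Thus $q_S$ is a binary quadratic form with values in
$\frac23\Z/2\Z\cong\F_3$. It is anisotropic, since a nonzero isotropic element
would define an even unimodular overlattice of $S$. The form $-q_R$, a sum of
two squares, is also anisotropic. There is only one anisotropic binary form
over $\F_3$.
\end{proof}

\begin{lemma}\label{bound}
Let $0\ne s\in S^*$, and put $d=\ip hs$ and $N=10d^2-12s^2$. Then $N\ge28d$.
If $d=0$, then $N\ge20$.
\end{lemma}

\begin{proof}
For every $v\in S\otimes\mathbf Q$ we have
\begin{equation}\label{frame}
\sum_{\ell\in\cR}\ip\ell v\,\ell=10\ip hv\,h-12v .
\end{equation}
Indeed, for a line $v=m$ the left side is $-2m+10(h-m)$ by \eqref{planes}, and
the lines span. Taking $v=h$ gives $\sum\ell=28h$. Therefore the integers
$n_\ell=\ip\ell s$ satisfy
\[
\sum n_\ell=28d,\qquad \sum n_\ell^2=N,
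\]
and the first assertion follows from $n_\ell^2\ge n_\ell$.

Let $d=0$, and choose $m$ with $n_m\neq0$. By \eqref{planes}, each of the ten
triples contains a line $\ell$ with $n_\ell n_m<0$. Applying the same argument
to one of these lines, we find ten lines with $n_\ell n_m>0$. Hence $N\ge20$.
\end{proof}

The graph of an isomorphism $q_S\cong-q_R$ defines an even unimodular lattice
between $S\oplus R$ and $S^*\oplus R^*$, in which $S$ and $R$ are orthogonal
complements of each other \cite[Proposition 1.6.1]{N}. It has signature
$(1,25)$, so it is $\II$. Put
\[
\theta=r_1+r_2+r_3+r_4,\qquad\rho=h-\theta .
\]

\begin{theorem}\label{leechth}
The vector $\rho$ is a Weyl vector, and $r_1,\dots,r_4$ are Leech roots. The
Leech roots orthogonal to $R$ are exactly the classes of the $112$ lines.
\end{theorem}

\begin{proof}
We have $\ip\theta{r_j}=-1$ and $\theta^2=-4$. Hence $\rho^2=0$ and
$\ip\rho{r_j}=1$. So $\rho^\perp/\Z\rho$ is even, unimodular and negative
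definite of rank $24$. We must show that no root is orthogonal to $\rho$.

Suppose that $r=s+t$ is such a root, with $s\in S^*$ and $t\in R^*$. Put
$d=\ip hs=\ip\theta t$. Replacing $r$ by $\pm r+n\rho$ changes $d$ into
$\pm d+4n$, so we may assume $d\in\{0,1,2\}$. We have $t\ne0$, because no root
of $S$ is orthogonal to $h$. We have $s\neq0$, because no root of $R$ is
orthogonal to $\theta$. Now $-t^2\ge2/3$, and for $d=2$ the Cauchy--Schwarz
inequality gives $-t^2\ge d^2/4=1$. Therefore
\[
N=10d^2-12s^2=10d^2+24+12t^2
\]
is at most $16$, $26$, $52$ for $d=0,1,2$ respectively. By Lemma \ref{bound}
it is at least $20$, $28$, $56$ respectively. This is a contradiction.

The Leech roots orthogonal to $R$ are the roots of $S$ of degree $1$, and
these are the lines.
\end{proof}

\begin{remark}\label{anyR}
In \cite{KK} the diagram $A_2\oplus A_2$ is given by coordinates. The choice
does not matter, for the following standard reason. Leech roots are indexed by
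the points of $\Lambda$, and two of them have product $0$ or $1$ when the
difference of the points has norm $-4$ or $-6$ respectively. Affine isometries
of $\Lambda$ extend to isometries of $\II$ fixing $\rho$
\cite[Chapter 27]{CS}. The group $\mathrm O(\Lambda)$ is transitive on the
vectors $v$ of norm $-6$, and the stabilizer of $v$ is doubly transitive on
the $276$ pairs $\{\lambda,v-\lambda\}$ of vectors of norm $-4$
\cite[Chapter 10]{CS}. So any diagram can be moved to $\{0,v;\lambda,\mu\}$,
with $v$ fixed and with $\lambda,\mu$ in two fixed pairs. Since
$(\lambda-\mu)^2+(\lambda+\mu-v)^2=-10$, only two diagrams have this form, and
$x\mapsto v-x$ interchanges them. Thus Theorem \ref{leechth} describes every
diagram $A_2\oplus A_2$ of Leech roots.
\end{remark}

\section{A double quadric model}\label{double}

This section is not needed later. Put $g=u_0v_0^3-u_1v_1^3$ and
$g'=u_0^3v_0-u_1^3v_1$.

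\begin{prop}
The surface $X$ is the minimal resolution of the double cover of
$\PP^1\times\PP^1$ branched along $gg'=0$.
\end{prop}

\begin{proof}
The smooth curves $g=0$ and $g'=0$ have intersection number $10$, and they
meet above each of the ten points $u\in\PP^1(\F_9)$. So their union is a nodal
curve of bidegree $(4,4)$, and the resolved double cover is a K3 surface.

All nondegenerate hermitian forms on $\F_9^4$ are equivalent. Hence $X$ has
the equation $g+g'=0$ in suitable coordinates $(u_0:u_1:v_0:v_1)$. For
$t\ne0$, the point $(u:tv)$ lies on $X$ exactly when $t^2g+g'=0$. So $X$ is
birational to the double cover, and birational K3 surfaces are isomorphic.
\end{proof}

The covering involution fixes the skew lines $u=0$ and $v=0$ pointwise. By
\eqref{planes}, of the other lines $10$ meet both of these, $40$ meet just
one, and $60$ meet neither. Their images are respectively points, rulings and
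curves of bidegree $(1,1)$.

\section{The Kummer structure}\label{kummer}

For an abelian surface $A$, let $\epsilon:\tilde A\to A$ be the blow-up of the
$2$-torsion subgroup $A[2]$, and let $\pi:\tilde A\to\Km(A)$ be the quotient
by $-1$. The double cover $\pi$ is branched along the $16$ exceptional curves
$a$ of $\Km(A)$. Write $\pi^*a=2e_a$. For a divisor $s$ on $\Km(A)$, put
$\Gamma_s=\epsilon_*\pi^*s$. Then
$\epsilon^*\Gamma_s=\pi^*s+\sum_a\ip sa e_a$, and so
\begin{equation}\label{int}
(\Gamma_s,\Gamma_{s'})=2\ip s{s'}+\sum_a\ip sa\ip{s'}a .
\end{equation}
Let $E$ be the curve $y^2=x^3-x$, which is the only supersingular elliptic
curve over $k$.

\begin{theorem}\label{km}
There is an isomorphism $X\cong\Km(E\times E)$ under which $\cA$ is the set of
exceptional curves.
\end{theorem}

\begin{proof}
Let $m_1,\dots,m_4$ be the lines whose Klein vectors have support $\{1,2,3\}$,
and let $m'_1,\dots,m'_4$ be those with support $\{3,4,5\}$. No two of these
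vectors are orthogonal, so the eight lines are disjoint. Normalize these
vectors, and those of $\cA$, by $\xi_3=1$. A line of $\cA$ is then given by
arbitrary signs $(\xi_1,\xi_2)$ and $(\xi_4,\xi_5)$. The first pair singles
out the one $m_i$ which it meets, and the second pair the one $m'_j$. We call
this line $a_{ij}$, and we put
\[
F_i=2m_i+\sum_ja_{ij},\qquad F'_j=2m'_j+\sum_ia_{ij}.
\]

The divisors $F_i$ are connected and mutually disjoint, of square $0$ and
degree $6$. By the Hodge index theorem they have the same class in $S$. So
$F_1$ and $F_2$ are fibres of a morphism $x:X\to\PP^1$. The support of any
$F_i$ lies in a fibre. By degree this fibre is $\ell+m_i+\sum_ja_{ij}$ for a
line $\ell$. As $\ell$ is linearly equivalent to $m_i$, it equals $m_i$. Hence
each $F_i$ is a fibre, say over $x_i$. In the same way the $F'_j$ are the
fibres of a morphism $y:X\to\PP^1$ over points $y_j$. We choose coordinates in
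which all $x_i,y_j$ are finite.

The morphism $\varphi=(x,y):X\to\PP^1\times\PP^1$ has degree
$\ip{F_1}{F'_1}=2$, so it is separable. It contracts the $a_{ij}$. It maps
$m_i$ and $m'_j$ onto the rulings $x=x_i$ and $y=y_j$, with ramification index
$2$. So its Jacobian vanishes on these $24$ lines. But the divisor of the
Jacobian has class $2F_1+2F'_1$, of degree $24$. It is therefore exactly the
sum of these lines, and the eight rulings are the only branch curves. Hence
\[
k(X)=k\Bigl(x,\,y,\,\sqrt{\textstyle\prod_i(x-x_i)\prod_j(y-y_j)}\Bigr).
\]
This is the function field of $\Km(E_1\times E_2)$, where $E_1$ and $E_2$ are
the double covers of $\PP^1$ branched at the $x_i$ and at the $y_j$, with
origins at ramification points. So $X\cong\Km(E_1\times E_2)$. The $16$
exceptional curves are contracted by $\varphi$, and thus they are the
$a_{ij}$.

By \eqref{int}, the orthogonal complement of $\cA$ in $S$, which has rank $6$,
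injects into $NS(E_1\times E_2)\cong\Z^2\oplus\mathrm{Hom}(E_1,E_2)$. So
$\mathrm{Hom}(E_1,E_2)$ has rank $4$, and both curves are supersingular.
\end{proof}

\section{Curves on the abelian surface}\label{abelian}

Put $A=E\times E$, and identify $X$ with $\Km(A)$ by Theorem \ref{km}. Since
$|E(\F_3)|=4$, the Frobenius endomorphism of $A$ over $\F_9$ is $-3$. In
particular $A(\F_9)=A[4]$. We set
\[
\cD=\{\Gamma_\ell\mid\ell\in\cB\},\qquad
\cE=\{\Gamma_\ell\mid\ell\in\bar\cE\}.
\]

By Proposition \ref{sixteen}, a line $\ell$ of $\cB$ (resp.\ $\bar\cE$)
crosses the branch curve of $\pi$ transversally in $10$ (resp.\ $4$) points.
So $\pi^*\ell$ is a smooth irreducible curve of genus $4$ (resp.\ $1$). Since
$(\pi^*\ell,e_a)=\ip\ell a\le1$, it is mapped isomorphically onto
$\Gamma_\ell$. The points of $a\cong e_a$ are the tangent directions at the
$2$-torsion point $\epsilon(e_a)$. The curve $\Gamma_\ell$ passes through this
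point exactly when $\ell$ meets $a$, and then its direction is $\ell\cap a$.

The ten lines of $\cB$ which meet a line $a\in\cA$ are disjoint. So one of
them passes through each rational point of $a$. The same holds with $\cA$ and
$\cB$ interchanged. Thus $\cP$ consists of
\begin{itemize}
\item $160$ points of the \emph{first kind}, each on one line of $\cA$, one of
$\cB$ and two of $\bar\cE$;
\item $120$ points of the \emph{second kind}, each on four lines of $\bar\cE$.
\end{itemize}
We also see that each curve of $\cD$ is a double cover of $\PP^1$ branched at
$\PP^1(\F_9)$. So it is the curve $y^2=x^9-x$.

The next theorem contains the assertions of \cite[Theorem 8.3]{KK}.

\begin{theorem}\label{curves}
The $16$ curves of genus $4$ in $\cD$ and the $80$ elliptic curves in $\cE$
have the following properties.

{\rm(i)} Distinct curves of $\cD\cup\cE$ meet only in $A[4]$. A point $b$ of
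order $4$ lies on no curve of $\cD$ and on exactly four curves of $\cE$. Any
two of these four meet precisely in $b$ and $-b$, and transversally.

{\rm(ii)} Two distinct curves of $\cD$ meet in exactly six points. These lie
in $A[2]$, and the intersections are transversal.

{\rm(iii)} For each $c\in A[2]$ and each $\F_9$-rational tangent direction at
$c$, exactly one curve $C\in\cD$ and two curves $\Delta,\Delta'\in\cE$ pass
through $c$ in that direction. Any two of them meet only at $c$, with
multiplicity $3$, and $C$ is algebraically equivalent to $\Delta+\Delta'$.

{\rm(iv)} Translations by $A[2]$ preserve $\cD$ and $\cE$, and they act simply
transitively on $\cD$.
\end{theorem}

\begin{proof}
(i) The map $A\setminus A[2]\to X\setminus\bigcup_{a\in\cA}a$ is an \'etale
double cover. So outside $A[2]$ the curves meet only above the points $P$ of
the second kind. At the two points $\pm b$ above such a $P$, four curves of
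$\cE$ cross pairwise transversally, and no curve of $\cD$ passes. Let $\ell,m$
be two lines through $P$. No line of $\cA$ meets both, since there is no
triangle. Hence $\Gamma_\ell\cap\Gamma_m=\{b,-b\}$.

An elliptic curve in $A$ is a coset of a subgroup. So $\{b,-b\}$ is also a
coset of a subgroup, which must be $\{0,2b\}$. Therefore $b$ has order $4$.
The $120$ points $P$ give $240=4^4-2^4$ points of order $4$, that is, all of
them.

(ii) This follows from Proposition \ref{sixteen} (2). The tangent directions
differ because the two lines of $\cB$ are disjoint.

(iii) Let $c=\epsilon(e_a)$, and let $P$ be one of the ten points of $\cP$ on
$a$. The other three lines through $P$ give the curves $C,\Delta,\Delta'$ with
direction $P$ at $c$. Since there is no triangle, $a$ is the only line of
$\cA$ which meets two of these lines. So any two of the curves meet only at
$c$. By \eqref{int} their intersection number is $2+1=3$, while $C^2=6$ and
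$\Delta^2=\Delta'^2=0$. Thus $C-\Delta-\Delta'$ is orthogonal to $C$, $\Delta$
and $\Delta'$. By the Hodge index theorem it is numerically trivial, and so it
vanishes in the torsion-free group $NS(A)$.

The curve $\Delta$ is the translate of a subgroup by $c$, so the Frobenius
endomorphism $-3$ preserves it. Hence $\Delta$, and with it the direction $P$,
is defined over $\F_9$. The ten points $P$ therefore give all ten rational
directions at $c$.

(iv) A translation by a $2$-torsion point acts trivially on $NS(A)$. It
induces an automorphism $\psi$ of $X$ which permutes $\cA$. So $s=\psi^*h-h$
is orthogonal to $\cA$, and $\Gamma_s=0$ in $NS(A)$. By \eqref{int}, $s=0$.
Thus $\psi$ permutes the lines, and the translation preserves $\cD$ and $\cE$.
By the Hurwitz formula, a curve of genus $4$ has no involution without fixed
points. Hence $A[2]$ acts freely on the $16$ curves of $\cD$.
\end{proof}

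Propositions \ref{sixteen} and \ref{points}, Lemma \ref{picard}, and Theorems
\ref{leechth}, \ref{km} and \ref{curves} together give the theorem of Katsura
and Kond\=o (see \cite[Theorems 9.1 and 9.2]{KK}).

\begin{theorem}\label{main}
The supersingular K3 surface $\Km(A)$ of Artin invariant $1$ in characteristic
$3$ carries a set $\cR=\cA\cup\cB\cup\bar\cE$ of $112$ smooth rational curves.
Here $\cA$ consists of the $16$ exceptional curves, while $\cB$ and $\bar\cE$
come from the $16$ curves of genus $4$ and the $80$ elliptic curves of Theorem
{\rm\ref{curves}}. Moreover:

{\rm(1)} The curves of $\cR$ are the lines of a Fermat quartic model, and they
generate the Picard lattice.

{\rm(2)} The pair $\cA,\cB$ is a $(16)_{10}$-configuration.

{\rm(3)} The intersection points of the curves of $\cR$ are $\F_9$-rational,
and they form a $(280_4,112_{10})$-configuration with $\cR$.

{\rm(4)} The Picard lattice is the orthogonal complement in $\II$ of a diagram
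$A_2\oplus A_2$ of Leech roots. The Weyl vector projects to the hyperplane
class, and the Leech roots in the Picard lattice are exactly the classes of
the curves of $\cR$.
\end{theorem}

\end{document}
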